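\documentclass[10pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}_0}
\newcommand{\p}{\varphi}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Short proofs of uniqueness and coexistence\\ for a class of gradient fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buchholz proved that the gradient field on $\Z^d$ with potential
\[
e^{-V(s)}=pe^{-qs^2/2}+(1-p)e^{-s^2/2}
\]
has exactly one ergodic Gibbs measure of zero tilt for all but countably many $p$. We give a short proof that takes place in finite boxes and needs no elliptic regularity. An equipartition inequality shows that typical boundary conditions carry an energy of surface order, and a monotone coupling shows that such boundary conditions have no effect in the bulk. The same coupling extends uniqueness for $q$ near one, or for small $p(1-p)$, from $d\geq4$ to all $d\geq2$. We also give a short proof of coexistence at the self-dual point in $d=2$.

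\smallskip
{\footnotesize\noindent\textbf{Mathematics Subject Classification.} 82B05, 82B20, 82B26}
\end{abstract}

\section{Introduction}
A gradient field describes the height $\p:\Z^d\to\R$ of a random interface through the formal weight
\[
\exp\Big(-\sum_{x\sim y}V(\p(x)-\p(y))\Big)\prod_x \mathrm{d}\p(x).
\]
When $V$ is uniformly convex, Funaki and Spohn \cite{FS} showed that an ergodic gradient Gibbs measure is determined by its tilt. This persists for certain non-convex perturbations \cite{CD}, but it fails in general. Biskup and Koteck\'y \cite{BK} found two ergodic measures of zero tilt in $d=2$ for
\begin{equation}\label{eq:V}
e^{-V(s)}=pe^{-qs^2/2}+(1-p)e^{-s^2/2},\qquad p\in[0,1],\quad q\geq1,
\end{equation}
with $q$ large and $p$ suitably chosen. They treat the choice between the two Gaussians as a random conductance $\ka_e\in\{1,q\}$ on each edge. This representation and its variants have since led to scaling limits \cite{BS,BCS} and to localisation results \cite{Se}.

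Buchholz \cite{B} discovered that the conductances satisfy correlation inequalities, and deduced that coexistence at zero tilt occurs for at most countably many $p$. To our knowledge his is the only proof of this theorem so far. It constructs an infinite volume specification for the conductances from weighted spanning forests, proves that it is quasilocal, and compares its free and wired states. The result is transferred to the gradient field with Nash--Moser and Green's function estimates, and with the description in \cite{BS} of the field given all conductances.

The purpose of this note is to give a proof that needs none of these steps. We compare a given Gibbs measure directly with the zero boundary measure in a box of side $n$, using three observations.
\begin{enumerate}
\item Every boundary condition softens the conductances. Hence the quadratic transport cost between the two fields is bounded by the Dirichlet energy of the boundary condition and the number of hard edges that are lost (Lemma~\ref{le:coupling}).
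\item At zero tilt the energy per site does not exceed its equipartition value. The Gaussian fluctuations in the box already use up this amount, so only $n^{d-1}$ is left for the boundary condition (Proposition~\ref{pr:energy}).
\item For all but countably many $p$, an energy $o(n^d)$ can remove only $o(n^d)$ hard edges. This follows from convexity of the pressure.
\end{enumerate}

Several ingredients are borrowed. The combination of monotonicity with convexity of the pressure goes back to Lebowitz and Martin-L\"of \cite{LM}, and to Grimmett \cite{Gr} for the random cluster model. The monotonicity of the conductance model is due to \cite{B}. Buchholz and Cotar \cite[Section 5]{BC} bound the conductances of a disordered gradient Gibbs measure by the free and wired states, and Lemma~\ref{le:dom} is a finite volume form of the upper bound. Comparing Gibbs measures through the averaged square distance of coupled gradients is familiar from \cite{FS}. What we add is the equipartition bound and the transport estimate, which together replace the infinite volume theory.

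Section~\ref{sec:model} states the results. Sections~\ref{sec:rc} and~\ref{sec:energy} establish the first two observations, and Section~\ref{sec:unique} proves uniqueness. Section~\ref{sec:coex} treats coexistence and is not needed for uniqueness.

\section{Model and main results}\label{sec:model}
\paragraph{Gradient Gibbs measures.}
Let $d\geq2$ and orient each edge $e=(x,x+e_i)$ of $\Z^d$ in the positive direction. A gradient field is a family $\eta_e=(\nabla\p)_e=\p(x+e_i)-\p(x)$, and we identify it with the function $\p$ normalised by $\p(0)=0$. We abbreviate $\eta_i=\eta_{(0,e_i)}$, and shifts act by $(\tau_x\eta)_e=\eta_{e+x}$.

Let $\Lambda=\Lambda_n=\{1,\dots,n\}^d$, and let $E=E_n$ be the set of edges with at least one endpoint in $\Lambda$. It contains $(n+1)n^{d-1}$ edges of each direction. For a boundary condition $\omega$, let $\gamma^\omega=\gamma_n^\omega$ be the law of the field $\p$ that equals $\omega$ outside $\Lambda$ and has density proportional to $\exp(-\sum_{e\in E}V(\eta_e))$ on $\R^\Lambda$. A law $\mu$ on gradient fields is a \emph{gradient Gibbs measure} if it satisfies the DLR equation $\mu=\int\gamma_n^\omega\,\mu(\mathrm{d}\omega)$ for every $n$, and the corresponding equation for every translate of $\Lambda_n$. It has \emph{zero tilt} if each $\eta_e$ is integrable with mean zero. We write $\G$ for the set of shift invariant ergodic gradient Gibbs measures with zero tilt for the potential \eqref{eq:V}.

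\paragraph{Main results.}
Our main concern is the following theorem, which is \cite[Theorem 2.3]{B}.
\begin{theorem}\label{th:unique}
For every $d\geq2$ and $q\geq1$ there is an at most countable set $N(q,d)\subset[0,1]$ such that $\G$ has exactly one element for every $p\in[0,1]\setminus N(q,d)$.
\end{theorem}
The proof is completed in Section~\ref{sec:unique}. A few more lines there give an explicit region of uniqueness.
\begin{theorem}\label{th:high}
If $d\geq2$ and $p(1-p)q^2(q-1)^2<2$, then $\G$ has exactly one element. In particular this holds for all $p$ when $q\leq2$.
\end{theorem}
This contains \cite[Theorem 2.5]{B}, which requires $d\geq4$. The remaining main result of that paper, \cite[Theorem 2.4]{B}, was first obtained in \cite{BK}. We prove it in Section~\ref{sec:coex}.
\begin{theorem}\label{th:coex}
If $d=2$, $q$ is sufficiently large and $p/(1-p)=q^{1/4}$, then $\G$ has at least two elements.
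\end{theorem}

\begin{remark}
\begin{enumerate}
\item We assume only the first moments that are needed to define the tilt. Square integrability comes out of the proof.
\item For $q=1$ the potential is the same as for $p=0$ and arbitrary $q$. We therefore assume $q>1$ from now on.
\end{enumerate}
\end{remark}

\section{The random conductance model in a box}\label{sec:rc}
\paragraph{Gaussian calculus.}
For $\ka\in\{1,q\}^E$ let $H(\ka)$ be the number of \emph{hard} edges, those with $\ka_e=q$, and put $Q_\ka(\p)=\sum_{e\in E}\ka_e(\nabla\p)_e^2$. By \eqref{eq:V}, $\gamma^\omega$ is the $\p$-marginal of the law of $(\ka,\p)$ with weight
\[
p^{H(\ka)}(1-p)^{|E|-H(\ka)}e^{-Q_\ka(\p)/2}.
\]
We denote the $\ka$-marginal by $\nu^\omega$.

Let $h_\ka$ minimise $Q_\ka$ among the functions that equal $\omega$ outside $\Lambda$, and let $D_\ka(\omega)=Q_\ka(h_\ka)$. We write $D(\omega)$ for this minimum when $\ka\equiv1$, so that
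\begin{equation}\label{eq:D}
D(\omega)\leq D_\ka(\omega)\leq qD(\omega).
\end{equation}
If $\psi$ vanishes outside $\Lambda$, then $Q_\ka(h_\ka+\psi)=D_\ka(\omega)+Q_\ka(\psi)$. Thus, given $\ka$, we have $\p=h_\ka+\psi_\ka$, where $\psi_\ka$ is the centred Gaussian vector in $\R^\Lambda$ with density proportional to $e^{-Q_\ka/2}$. Integrating out $\psi$ gives
\begin{equation}\label{eq:nu}
\nu^\omega(\ka)\propto e^{-D_\ka(\omega)/2}\,\nu^0(\ka).
\end{equation}

For a linear form $l$ we have $\Var l(\psi_\ka)=\max_{\psi\neq0}l(\psi)^2/Q_\ka(\psi)$. Hence the covariance matrix of $\psi_\ka$ is decreasing in $\ka$ as a quadratic form, and
\begin{equation}\label{eq:var}
\Var\sum_{e\in E}a_e(\nabla\psi_\ka)_e\leq\sum_{e\in E}a_e^2 .
\end{equation}
In particular $R_e(\ka)=\Var(\nabla\psi_\ka)_e$ is decreasing in $\ka$ and at most $1$. Since $\psi_\ka$ has $n^d$ components,
\begin{equation}\label{eq:foster}
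\sum_{e\in E}\ka_eR_e(\ka)=\E\,Q_\ka(\psi_\ka)=n^d .
\end{equation}
This is Foster's identity for effective resistances. For $\ka\leq\ka'$ it yields
\begin{equation}\label{eq:R}
\begin{split}
\sum_e\big(R_e(\ka)-R_e(\ka')\big)&\leq\sum_e\ka_e'\big(R_e(\ka)-R_e(\ka')\big)\\
&=\sum_e(\ka'_e-\ka_e)R_e(\ka)\leq(q-1)\big(H(\ka')-H(\ka)\big).
\end{split}
\end{equation}

\paragraph{Comparison with zero boundary conditions.}
\begin{lemma}\label{le:dom}
For every $\omega$ there is a coupling of $\ka\sim\nu^\omega$ and $\ka'\sim\nu^0$ with $\ka\leq\ka'$.
\end{lemma}
\begin{proof}
For $p\in\{0,1\}$ both measures are the same point mass, so let $0<p<1$. Fix $e$ and let $\ka^-$ be $\ka$ with $\ka_e$ set to $1$. Given $\ka^-$, the variable $\eta_e$ is Gaussian with mean $m=(\nabla h_{\ka^-})_e$ and variance $r=R_e(\ka^-)$. Making $e$ hard multiplies $e^{-Q_\ka/2}$ by $e^{-(q-1)\eta_e^2/2}$. The mean of this factor is $\alpha^{-1/2}e^{-\beta}$, where
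\[
\alpha=1+(q-1)r,\qquad\beta=\frac{(q-1)m^2}{2\alpha}.
\]
Therefore the conditional probability under $\nu^\omega$ that $e$ is hard, given the other edges, is
\begin{equation}\label{eq:g}
g_e^\omega(\ka)=\frac{p}{p+(1-p)\sqrt\alpha\,e^\beta}.
\end{equation}
Here $\alpha$ is decreasing in $\ka$ and does not depend on $\omega$, while $\beta\geq0$ vanishes for $\omega=0$. So $g_e^\omega(\ka)\leq g_e^0(\ka')$ whenever $\ka\leq\ka'$.

We conclude with Holley's argument \cite{Ho}. Start the heat bath chains of $\nu^\omega$ and $\nu^0$ from the same state, and update the same edge with the same uniform variable at each step. The chains remain ordered, and any limit point of their joint law is the required coupling.
\end{proof}

The mean number of hard edges lost because of the boundary condition is
\[
\delta(\omega)=\delta_n(\omega)=\nu^0(H)-\nu^\omega(H)\geq0.
\]
\begin{lemma}\label{le:coupling}
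For every $\omega$ there is a coupling of $\eta\sim\gamma^\omega$ and $\eta'\sim\gamma^0$ with
\[
\E\sum_{e\in E}(\eta_e-\eta'_e)^2\leq qD(\omega)+(q-1)\delta(\omega).
\]
\end{lemma}
\begin{proof}
Take $\ka\leq\ka'$ from Lemma~\ref{le:dom}. Given this pair, the covariances are ordered, so we can realise $\psi_\ka=\psi_{\ka'}+\xi$ with $\xi$ centred Gaussian and independent of $\psi_{\ka'}$. Put $\eta=\nabla(h_\ka+\psi_\ka)$ and $\eta'=\nabla\psi_{\ka'}$. The conditional mean of $(\eta_e-\eta_e')^2$ is $(\nabla h_\ka)_e^2+R_e(\ka)-R_e(\ka')$. Sum over $e$ and apply \eqref{eq:D} and \eqref{eq:R}.
\end{proof}

\paragraph{Existence.}
The following construction is standard; compare \cite[Section 2]{BS}.
\begin{lemma}\label{le:exist}
Suppose that $\mu_n$ satisfies the DLR equation in $\Lambda_{n-1}$, and that $\mu_n((\sum a_e\eta_e)^2)\leq\sum a_e^2$ for all $a$ supported on the edges inside $\Lambda_n$. Then the averages $n^{-d}\sum_{x\in\Lambda_n}\mu_n\circ\tau_x^{-1}$ have a weak limit point, and every limit point is a mixture of elements of $\G$.
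\end{lemma}
By \eqref{eq:var} this applies to $\mu_n=\gamma_n^0$. So $\G\neq\emptyset$ for all $p$ and $q$.
\begin{proof}
All but $o(n^d)$ of the translates of a fixed finite set by $x\in\Lambda_n$ lie in $\Lambda_{n-1}$. Hence the averages are tight, and a limit point $\mu$ is shift invariant and satisfies the second moment bound for all finitely supported $a$. It is a Gibbs measure because the kernels $\gamma_k$ preserve the class of bounded continuous local functions. Almost every ergodic component of a shift invariant Gibbs measure is again a Gibbs measure \cite[Chapter 14]{Ge}, \cite[Chapter 3]{Sh}. Finally, $k^{-d}\sum_{x\in\Lambda_k}\eta_i\circ\tau_x$ has second moment at most $k^{-d}$ under $\mu$. By the ergodic theorem, almost every component has zero tilt.
\end{proof}

\section{The energy of the boundary condition}\label{sec:energy}
Differentiating \eqref{eq:V} shows that $V'(s)/s$ is the conditional mean of $\ka_e$ given $\eta_e=s$. In particular $sV'(s)\geq s^2$ and $|V'(s)|\leq q|s|$. The next proposition is the only point of the uniqueness proof at which ergodicity and zero tilt are used.

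\begin{proposition}\label{pr:energy}
Every $\mu\in\G$ satisfies
\begin{equation}\label{eq:equi}
\sum_{i=1}^d\mu\big(\eta_iV'(\eta_i)\big)\leq1,
\end{equation}
and $\mu(D)\leq n^{d-1}$ for every $n$.
\end{proposition}
\begin{proof}
\textbf{Step 1.} We show that $b_n=\max_{x\in\Lambda_n}\mu(|\p(x)|)$ is $o(n)$. By the ergodic theorem for $\tau_{e_i}$, the ratio $\p(ke_i)/k$ converges in $L^1$ to a limit of mean zero. Applying $\tau_{e_j}$ changes $\p(ke_i)$ by the difference of two gradients, which is bounded in $L^1$. So the limit is invariant under all shifts, and it vanishes by ergodicity. The claim follows because shift invariance gives $\mu(|\p(x)|)\leq\sum_i\mu(|\p(x_ie_i)|)$.

\textbf{Step 2.} We prove \eqref{eq:equi} by integrating by parts against a truncation of $\p$. Fix $\varepsilon,M>0$. For $x\in\Lambda$ let $F(x)$ be the point of $[-\varepsilon n,\varepsilon n]$ nearest to $\p(x)$, and let $F=0$ outside $\Lambda$. For $x\in\Lambda$, the DLR equation and an integration by parts in $\p(x)$ give
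\[
\mu\Big(F(x)\sum_{y\sim x}V'(\p(x)-\p(y))\Big)=\mu\big(|\p(x)|<\varepsilon n\big)\leq1 .
\]
Summing over $x\in\Lambda$ we get
\[
\sum_{e\in E}\mu\big((\nabla F)_e\,V'(\eta_e)\big)\leq n^d .
\]
Each of the $2dn^{d-1}$ edges that leave $\Lambda$ contributes at least $-\varepsilon nq\max_i\mu(|\eta_i|)$. On an edge inside $\Lambda$, the product $(\nabla F)_eV'(\eta_e)$ is non-negative. It equals $\eta_eV'(\eta_e)$ unless $|\p|>\varepsilon n$ at an endpoint, which has probability at most $2b_n/(\varepsilon n)$. So such an edge contributes at least
\[
\mu\big(\min(\eta_eV'(\eta_e),M)\big)-\frac{2Mb_n}{\varepsilon n}.
\]
Divide by $n^d$, and let $n\to\infty$, then $\varepsilon\to0$, then $M\to\infty$. This gives \eqref{eq:equi}.

\textbf{Step 3.} We compute the mean of $Q_\ka(\p)$ with boundary condition $\omega$ in two ways, conditioning first on $\p$ and then on $\ka$. By \eqref{eq:foster} and \eqref{eq:D},
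\[
\gamma^\omega\Big(\sum_{e\in E}\eta_eV'(\eta_e)\Big)=n^d+\sum_\ka\nu^\omega(\ka)D_\ka(\omega)\geq n^d+D(\omega).
\]
Now integrate over $\omega\sim\mu$. By the DLR equation and \eqref{eq:equi}, the left side becomes at most $(n+1)n^{d-1}$.
\end{proof}

\section{Uniqueness}\label{sec:unique}
Both uniqueness theorems follow from one criterion.
\begin{lemma}\label{le:crit}
Suppose there is a sequence of integers $n\to\infty$ along which $n^{-d}\mu(\delta_n)\to0$ for every $\mu\in\G$. Then $\G$ has exactly one element.
\end{lemma}
\begin{proof}
Let $f$ be a bounded Lipschitz function of finitely many gradients. Let $f_n$ be the average of those translates $f\circ\tau_x$ that depend only on edges in $E_n$. There are $(1+o(1))n^d$ such translates, and each edge occurs in a bounded number of them. By Cauchy--Schwarz,
\[
|f_n(\eta)-f_n(\eta')|^2\leq C_f\,n^{-d}\sum_{e\in E_n}(\eta_e-\eta_e')^2
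\]
for large $n$. For $\mu\in\G$ we have $\mu(f)=\mu(f_n)=\int\gamma_n^\omega(f_n)\,\mu(\mathrm{d}\omega)$. So Jensen's inequality, Lemma~\ref{le:coupling} and Proposition~\ref{pr:energy} give
\[
|\mu(f)-\gamma_n^0(f_n)|^2\leq C_f\,n^{-d}\big(qn^{d-1}+(q-1)\mu(\delta_n)\big).
\]
Thus $\mu(f)$ is the limit of $\gamma_n^0(f_n)$ along the given sequence, and this limit does not depend on $\mu$. Such functions $f$ determine $\mu$, and $\G\neq\emptyset$ by Lemma~\ref{le:exist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
For $p\in\{0,1\}$ we have $\delta=0$, and Lemma~\ref{le:crit} applies. Otherwise write $e^t=p/(1-p)$ and
\[
P_n(t)=\log\sum_{\ka}e^{tH(\ka)}\int_{\R^\Lambda}e^{-Q_\ka(\psi)/2}\,\mathrm{d}\psi .
\]
This function is convex, and $P_n'(t)=\nu^0(H)\in[0,2dn^d]$. By Helly's selection theorem, $n^{-d}P_n'$ converges pointwise along some subsequence to a non-decreasing function $u$. The subsequence and $u$ depend only on $q$ and $d$. Let $N(q,d)$ be the countable set of those $p$ for which $u$ is discontinuous at $t$.

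By \eqref{eq:D} and \eqref{eq:nu} we have $\nu^\omega\leq e^{qD(\omega)/2}\nu^0$. For $s>0$, Jensen's inequality and convexity then give
\[
-s\,\nu^\omega(H)\leq\log\nu^\omega(e^{-sH})\leq\tfrac q2D(\omega)+P_n(t-s)-P_n(t)\leq\tfrac q2D(\omega)-sP_n'(t-s).
\]
In other words,
\[
\delta_n(\omega)\leq P_n'(t)-P_n'(t-s)+\frac{q}{2s}D(\omega).
\]
For $\mu\in\G$, Proposition~\ref{pr:energy} now shows that $\limsup n^{-d}\mu(\delta_n)\leq u(t)-u(t-s)$ along the subsequence. If $p\notin N(q,d)$, we let $s\to0$ and apply Lemma~\ref{le:crit}.
\end{proof}

For Theorem~\ref{th:high} we bound $\delta$ in terms of itself. Dobrushin's criterion, which is used in \cite{B}, maximises over $\ka$ before summing over edges, and so it needs pointwise bounds on the Green's function. Here we sum first and use \eqref{eq:R}.

\begin{proof}[Proof of Theorem~\ref{th:high}]
We may assume $0<p<1$. Take $\ka\leq\ka'$ from Lemma~\ref{le:dom}, so that
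\[
\delta(\omega)=\sum_e\E\big(g_e^0(\ka')-g_e^\omega(\ka)\big).
\]
Fix $e$, keep the notation of \eqref{eq:g}, and let $r'=R_e(\ka'^-)\leq r$. With $c=\ka_e-1$, reweighting the Gaussian variable $\eta_e$ by $e^{-c\eta_e^2/2}$ gives
\[
(\nabla h_\ka)_e=\frac m{1+cr},\qquad R_e(\ka)=\frac r{1+cr},\qquad R_e(\ka')\leq\frac{r'}{1+cr'} .
\]
The denominators lie in $[1,q]$. Hence $|m|\leq q|(\nabla h_\ka)_e|$ and $r-r'\leq q^2(R_e(\ka)-R_e(\ka'))$.

The right side of \eqref{eq:g} is $1$-Lipschitz in $\beta$. For $\beta=0$ it is $\frac12p(1-p)$-Lipschitz in $\alpha\geq1$. Therefore
\[
g_e^0(\ka')-g_e^\omega(\ka)\leq\tfrac12p(1-p)(q-1)q^2\big(R_e(\ka)-R_e(\ka')\big)+q^3(\nabla h_\ka)_e^2 .
\]
Summing with \eqref{eq:R} and \eqref{eq:D}, we obtain $\delta\leq\theta\delta+q^4D$ with $\theta=\frac12p(1-p)q^2(q-1)^2<1$. By Proposition~\ref{pr:energy}, $\mu(\delta_n)\leq q^4n^{d-1}/(1-\theta)$ for $\mu\in\G$, and Lemma~\ref{le:crit} applies.
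\end{proof}

\section{Duality and coexistence}\label{sec:coex}
Let $d=2$ and $p/(1-p)=q^{1/4}$. As in \cite{B}, we use Kirchhoff's formula and a Peierls map that translates the interior of a contour by $w=(\frac12,\frac12)$. We use the loop form of this map, known from the random cluster model with large cluster weight \cite{DC}. The simplification is that the conductances and the spanning trees become objects of the same kind, so that one map acts on both.

\paragraph{Duality.}
Let $G$ be the grid graph on $\{0,\dots,n\}^2$. The \emph{free} field has density proportional to $\exp(-\sum_{e\in E(G)}V(\eta_e))$, with $\p(0)=0$, and we extend $\p$ by zero outside $G$. We introduce conductances as before, identify them with their set $K$ of hard edges, and denote their law by $\P$.

By Kirchhoff's matrix tree theorem, the determinant of $Q_\ka$ is $\sum_Tq^{|K\cap T|}$, summed over the spanning trees $T$. So $\P(K)\propto q^{|K|/4}(\sum_Tq^{|K\cap T|})^{-1/2}$. Since $2|K\cap T|=|K|+|T|-|K\triangle T|$ and $|T|$ is constant,
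\begin{equation}\label{eq:S}
\P(K)\propto S(K)^{-1/2},\qquad S(K)=\sum_Tq^{-|K\triangle T|/2}.
\end{equation}
The same formula holds for $\nu^0$ on the graph with edge set $E_n$ in which all vertices outside $\Lambda_n$ are identified. The planar dual of this graph is $G$. Passing to the dual of the complement is a bijection between spanning trees, and it preserves $|K\triangle T|$. Hence
\begin{equation}\label{eq:dual}
\text{under $\nu^0$, the set of duals of the edges with $\ka_e=1$ has law $\P$.}
\end{equation}

\paragraph{Loops.}
The \emph{diamond} of a vertex of $\Z^2$, or of the dual lattice $\Z^2+w$, is the square with corners at the four nearest edge midpoints. Each side belongs to one primal and one dual diamond. Consider the sides of the diamonds of the vertices of $G$. Four of them meet at the midpoint of each edge of $G$. We call this point a \emph{junction} and identify it with the edge.

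A \emph{loop} is a closed path of distinct sides that turns at every corner. Edge sets $K$ correspond bijectively to partitions of the sides into loops: at a junction in $K$ the two strands run along the edge, and at any other junction each strand stays on its primal diamond. Let $\ell(K)$ be the number of loops. We use three standard facts about this representation (see \cite{DC}).
\begin{itemize}
\item $\ell(K)=1$ if and only if $K$ is a spanning tree.
\item Switching one junction changes $\ell$ by at most one. If its two strands belong to different loops, the switch merges them.
\item Every cluster of $K$ is surrounded by an \emph{outer loop}. This is a loop which, with its corners rounded, has the primal diamond of each of its sides in its interior and the dual diamond in its exterior.
\end{itemize}

\begin{lemma}\label{le:peierls}
An outer loop $L$ with $k$ sides is a loop of $K$ with $\P$-probability at most $2^{k/2}q^{(4-k)/16}$.
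\end{lemma}
\begin{proof}
\textbf{Step 1.} We define the Peierls map. Let $A$ be the set of sides strictly inside $L$, and let $B$ and $W$ be the sets of primal and dual vertices inside $L$. The diamonds of $B$ partition $A\cup L$, and those of $W$ partition $A$. So $4|B|-4|W|=k$. Moreover $W+w\subset B$, because the diamonds of $y$ and $y+w$ share a side. Thus $A\cup L$ is the disjoint union of $A+w$ and $k/4$ primal diamonds.

For a configuration $U$ that has $L$ as a loop, define $U^\#$ as follows. Keep the loops outside $L$, translate the loops inside $L$ by $w$, and replace $L$ by these $k/4$ diamonds. Then
\begin{equation}\label{eq:loops}
\ell(U^\#)=\ell(U)+k/4-1 .
\end{equation}

Let $X$ be the set of junctions on $L$. The configurations $U$ are prescribed on $X$ and arbitrary elsewhere. The map carries the pairing at each junction off $X$ to the same junction if it lies outside $L$, and to its translate if it lies inside. Let $X^\#$ be the set of junctions not reached in this way, so that $|X^\#|=|X|\leq k$. At a junction of $X^\#$, the two primal diamonds belong to different parts among the exterior of $L$, the set $A+w$, and the $k/4$ single diamonds. Hence $U^\#$ does not contain that junction. It follows that $U\mapsto U^\#$ is a bijection onto the edge sets disjoint from $X^\#$, and that it preserves the size of symmetric differences.

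\textbf{Step 2.} Let $K$ have $L$ as a loop. We compare $S(K^\#)$ with $S(K)$. Given a spanning tree $T'$, define $U$ by $U^\#=T'\setminus X^\#$. Since $T'$ has one loop, $|U^\#\triangle T'|\geq\ell(U^\#)-1$. The sets $K^\#$ and $U^\#$ differ only off $X^\#$, while $U^\#$ and $T'$ differ only on $X^\#$. So
\[
|K^\#\triangle T'|\geq|K\triangle U|+\ell(U^\#)-1 .
\]
Every loop of $U$ other than $L$ visits $X$. Otherwise its copy in $U^\#$ would avoid $X^\#$ and be a loop of $T'$, although it does not cover all sides. For each of these loops, switch one junction of $X$ at which it meets $L$. This merges all loops and produces a spanning tree $T$. By \eqref{eq:loops},
\[
|K\triangle T|\leq|K\triangle U|+\ell(U)-1\leq|K^\#\triangle T'|+1-k/4 .
\]
The tree $T$ agrees with $U$ off $X$, so it determines $T'$ off $X^\#$. Thus at most $2^k$ trees $T'$ give the same $T$, and
\[
S(K^\#)\leq2^kq^{(4-k)/8}S(K).
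\]
By \eqref{eq:S}, $\P(K)\leq2^{k/2}q^{(4-k)/16}\,\P(K^\#)$. The lemma follows by summing over $K$, since $K\mapsto K^\#$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coex}]
If $e\in K$, the outer loop of its cluster surrounds $e$ and has $k\geq8$ sides. There are at most $k2^k$ such loops with $k$ sides: each contains one of the first $k$ sides met by the ray in direction $w$ from a fixed endpoint of $e$, and each side has two continuations. By Lemma~\ref{le:peierls}, for large $q$ and uniformly in $n$ and $e$,
\[
\P(e\in K)\leq\sum_{k\geq8}k\,2^{3k/2}q^{(4-k)/16}\leq\tfrac14 .
\]
By \eqref{eq:dual}, $\nu^0(\ka_e=q)\geq\frac34$ for all $e\in E_n$.

Given the field, $e$ is hard with probability $\pi(\eta_e)$, where $\pi(s)=pe^{V(s)-qs^2/2}$ is bounded and continuous. Lemma~\ref{le:exist} applies to $\gamma_n^0$, and also to the free field, for which \eqref{eq:var} has the same proof. We obtain two mixtures of elements of $\G$. The mean of $\pi(\eta_1)$ is at least $\frac34$ under the first and at most $\frac14$ under the second. So $\G$ has at least two elements.
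\end{proof}

\end{document}
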